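\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[equation]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A pointwise proof of the rigidity of flat holonomies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Besson, Courtois and Hersonsky: a closed manifold of dimension at least three with suitably pinched negative curvature is real hyperbolic, up to scale, as soon as the stable holonomy of one horosphere is its Riemannian parallel transport. Apart from the classical density of horospheres, the proof consists in differentiating one $2\times 2$ determinant at a plane of least curvature.
\end{abstract}

\maketitle

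\section{Introduction}

By Mostow's theorem \cite{Mos}, a closed hyperbolic manifold of dimension at least three can be recovered from its fundamental group. In variable negative curvature, one may ask how much of the metric can be recovered from the horospheres. For their extrinsic geometry there are well known answers. Constant mean curvature forces a closed negatively curved manifold to be locally symmetric \cite{FoL,BCG}, and umbilic horospheres characterize constant curvature \cite{IS}. Besson, Courtois and Hersonsky \cite{BCH1} found an answer in terms of the {\it intrinsic} geometry of a single horosphere. The purpose of this paper is to simplify its proof.

\smallskip

We first fix notation. Let $M$ be a closed, connected Riemannian manifold with sectional curvature $K<0$, and let $\tilde M$ be its universal cover. A unit vector $v\in T^1\tilde M$ determines a geodesic $c_v$ with $\dot c_v(0)=v$, and a Busemann function
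$$
B_v(x)=\lim_{t\to\infty}\big(d(x,c_v(t))-t\big).
$$
The {\it horosphere} $H_v=B_v^{-1}(0)$ is a smooth hypersurface, centred at $c_v(+\infty)$, to which we give the induced metric. Its inward unit normal field is $-\nabla B_v$. Its {\it shape operator} at $c_v(0)$ is the symmetric endomorphism $S_v\colon e\mapsto\nabla_e\nabla B_v$ of $v^\perp$.

\smallskip

There are two ways of carrying tangent vectors along a horosphere $H$. If $x,y\in H$ are joined by a unique minimizing geodesic of $H$, we have the Levi-Civita parallel transport $P(x,y)\colon T_xH\to T_yH$ along it. The {\it stable holonomy} $\Pi(x,y)\colon T_xH\to T_yH$ comes instead from the geodesic flow (see Section~\ref{holonomy}). It is defined when the curvature is {\it strongly $1/4$-pinched}, that is $-4<K\leq -1$, or {\it relatively $1/2$-pinched}, that is $C\leq K<C/2$ for some negative function $C$ on $M$.

\begin{Thm}[Main Theorem, \cite{BCH1}]\label{main}
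Let $M$ be a closed Riemannian manifold of dimension $n\geq 3$ whose sectional curvature is negative and either strongly $1/4$-pinched or relatively $1/2$-pinched. Suppose that $\tilde M$ contains a horosphere $H$ such that $\Pi(x,y)=P(x,y)$ whenever $x,y\in H$ are joined by a unique minimizing geodesic of $H$. Then $M$ is homothetic to a real hyperbolic manifold.
\end{Thm}

Two earlier proofs are known to us. The one in \cite{BCH1} builds, for each closed geodesic, a quasi-isometry from $\tilde M$ to a Heintze group, and then applies rigidity theorems of Xie \cite{Xie} and Butler \cite{B}. The second is much shorter and is the closest to ours. In \cite{BCH2}, the same authors show that one horosphere of nonnegative scalar curvature, and in particular one flat horosphere, forces constant curvature (the flat case is already stated in their preprint \cite{BCH0}). They spread the hypothesis to all horospheres, using the density of the leaves of the horospherical foliation and their continuity in the $C^r$ topology. They then integrate the traced Riccati and Gauss equations against the flow-invariant Liouville measure, and average the Ricci curvature over the fibres of $T^1M$. The equality case of an inequality between principal curvatures shows that the horospheres are umbilic. The Riccati equation, used a second time, and Schur's lemma finish the proof.

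\smallskip

We will deduce Theorem~\ref{main} from a statement in which compactness plays no role. For a $2$-plane $\sigma\subset v^\perp$ with orthonormal basis $e_1,e_2$, put
$$
\det(S_v|\sigma)=\langle S_ve_1,e_1\rangle\langle S_ve_2,e_2\rangle-\langle S_ve_1,e_2\rangle^2 .
$$
By the Gauss equation, the sectional curvature of $H_v$ on $\sigma$ equals $K(\sigma)+\det(S_v|\sigma)$. Thus the curvature of $H_v$ vanishes at $c_v(0)$ exactly when
\begin{equation}\label{gauss}
-K(\sigma)=\det(S_v|\sigma)\qquad\text{for every $2$-plane }\sigma\subset v^\perp .
\end{equation}
This identity makes sense in any Cartan--Hadamard manifold, since Busemann functions are always $C^2$.

\begin{Thm}\label{pointwise}
Let $N$ be a complete, simply connected manifold of negative sectional curvature and of dimension at least three. If \eqref{gauss} holds for every $v\in T^1N$, then $N$ has constant curvature.
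\end{Thm}

Here is the idea. In a $3$-dimensional subspace of a tangent space, take a plane $\sigma$ of least curvature and a unit normal $v$. Differentiating \eqref{gauss} shows that the derivative of $K(\sigma)$ in the direction $v$ is nonpositive. The same holds for $-v$, so this derivative is zero, and the equality case says that all planes in the subspace have the same curvature.

This argument needs no invariant measure, no integration, no umbilicity and no appeal to Schur's lemma. Moreover, since it only uses \eqref{gauss}, the continuity of $v\mapsto S_v$ replaces the $C^r$ continuity of the leaves. On the other hand it uses flatness in full, and we do not reprove the scalar curvature theorem of \cite{BCH2}.

\smallskip

Several ingredients are borrowed. The reduction to a flat horosphere and the use of density come from \cite{BCH1}. The idea of combining the Gauss and Riccati equations for this problem comes from \cite{BCH2}. The two opposite horospheres through a point, the derivative of a determinant along a geodesic, and the curvature form on bivectors also appear in the study of asymptotically harmonic $3$-manifolds \cite{HKS,SS}. What we add is the inequality of Lemma~\ref{key} and its use at a plane of least curvature.

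\smallskip

The paper is organized as follows. In Section~\ref{horospheres} we recall the basic properties of $S_v$, and show that one flat horosphere gives \eqref{gauss} for all $v$. In Section~\ref{holonomy} we check that the horosphere in Theorem~\ref{main} is flat. Theorems~\ref{pointwise} and~\ref{main} are proved in Section~\ref{least}.

\section{Geometry of horospheres}\label{horospheres}

\subsection{The shape operator}
Let $N$ be complete and simply connected, with $K<0$. We use the following standard facts \cite[Section 2 and Proposition 3.1]{HI}. For $v\in T^1N$ and $e\in v^\perp$, there is a unique Jacobi field $Y$ along $c_v$ which is bounded on $[0,\infty)$ and satisfies $Y(0)=e$. It is orthogonal to $c_v$ and is called {\it stable}. The function $B_v$ is $C^2$, and
$$
S_ve=-Y'(0).
$$
The next lemma is also standard; we include the proof for convenience. We write $K(u,w)$ for the curvature of the plane spanned by $u$ and $w$.

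\begin{Lem}\label{shape}
The operator $S_v$ is positive semidefinite and depends continuously on $v$. If $e(t)$ is a parallel unit field orthogonal to $c=c_v$, then
\begin{equation}\label{riccati}
\frac{d}{dt}\langle S_{\dot c}\,e,e\rangle=\|S_{\dot c}\,e\|^2+K(\dot c,e).
\end{equation}
\end{Lem}

\begin{proof}
If $Y$ is stable, then $\|Y\|^2$ is convex and bounded on $[0,\infty)$, hence nonincreasing. This gives $S_v\geq0$.

Let $(v_k,e_k)\to(v,e)$, with stable fields $Y_k$ and $Y$. We have $\|Y_k(t)\|\leq\|e_k\|$ for $t\geq0$. As there are no conjugate points, the bounds at $t=0$ and $t=1$ show that $Y_k'(0)$ is bounded. Any limit of a subsequence of $(Y_k)$ is a Jacobi field along $c_v$, bounded on $[0,\infty)$, with initial value $e$, so it is $Y$. Hence $S_{v_k}e_k\to S_ve$.

Finally, the stable fields along $c$ span $\dot c(t)^\perp$ at each time and satisfy $Y'=-S_{\dot c}Y$. So $S_{\dot c}$ is smooth in $t$, and the Jacobi equation $Y''+R(Y,\dot c)\dot c=0$ becomes the Riccati equation $S_{\dot c}'=S_{\dot c}^2+R(\cdot,\dot c)\dot c$. This gives \eqref{riccati}.
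\end{proof}

\subsection{From one horosphere to all}
The inward unit normals to a horosphere form a leaf of the strong stable foliation of the geodesic flow. The only fact from dynamics that we need is the following classical one, which both earlier proofs also use.

\begin{Thm}[\cite{An}, Theorem 15; see also \cite{Eb}]\label{dense}
Let $M$ be a closed, connected manifold of negative sectional curvature. For every horosphere of $\tilde M$, the set of its inward unit normals projects to a dense subset of $T^1M$.
\end{Thm}

\begin{Pro}\label{one-all}
Let $M$ be as in Theorem~\ref{dense}. If one horosphere of $\tilde M$ is flat, then \eqref{gauss} holds for every $v\in T^1\tilde M$.
\end{Pro}

\begin{proof}
The set of $v$ satisfying \eqref{gauss} is invariant under $\pi_1(M)$ and contains the inward unit normals of the flat horosphere. By Theorem~\ref{dense} it is dense. It is also closed, because $S_v$ is continuous in $v$ and, if $v_k\to v$, every plane in $v^\perp$ is a limit of planes in $v_k^\perp$.
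\end{proof}

\section{Stable holonomy and flatness}\label{holonomy}

The stable holonomy of a horosphere $H$ is a family of linear maps $\Pi(x,y)\colon T_xH\to T_yH$, for $x,y\in H$. It is obtained by flowing towards the centre of $H$ for a time $t$, applying the parallel transport of the horosphere reached, flowing back, and letting $t\to\infty$. Its defining properties (\cite[Definition 4.1]{KS}, \cite[Section 3]{BCH1}) include the composition rule
\begin{equation}\label{composition}
\Pi(x,z)=\Pi(y,z)\circ\Pi(x,y)\qquad\text{for all }x,y,z\in H.
\end{equation}
We use nothing else about $\Pi$. In particular, the pinching in Theorem~\ref{main} serves only to give its hypothesis a meaning. The following observation is from \cite{BCH1}; we give a direct proof.

\begin{Pro}\label{flat}
The horosphere $H$ in Theorem~\ref{main} is flat.
\end{Pro}

\begin{proof}
Let $x\in H$, and let $U\subset H$ be a normal ball about $x$ so small that any two of its points are joined by a unique minimizing geodesic of $H$. Given $e\in T_xH$, define a smooth vector field on $U$ by $X(y)=P(x,y)e$. Since $P=\Pi$ on $U\times U$, the rule \eqref{composition} gives $X(z)=P(y,z)X(y)$ for all $y,z\in U$. Thus $X$ is parallel along every short geodesic issuing from any $y\in U$, so its covariant derivative in $H$ vanishes. Letting $e$ run through a basis, we obtain a parallel frame on $U$. Hence $U$ is flat.
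\end{proof}

\section{A plane of least curvature}\label{least}

In this section we prove Theorem~\ref{pointwise}, and then the Main Theorem. Let $N$ satisfy the assumptions of Theorem~\ref{pointwise}. For a plane $\sigma\subset T_xN$ and a unit vector $v\in T_xN$, let $\sigma_t$ be the parallel translate of $\sigma$ along $c_v$ in $N$, and set
$$
\nabla_vK(\sigma)=\frac{d}{dt}\Big|_{t=0}K(\sigma_t).
$$
Since $c_{-v}(t)=c_v(-t)$, we have
\begin{equation}\label{odd}
\nabla_{-v}K(\sigma)=-\nabla_vK(\sigma).
\end{equation}

\begin{Lem}\label{key}
If $\sigma\subset v^\perp$, there are an orthonormal basis $e_1,e_2$ of $\sigma$ and numbers $\lambda_1,\lambda_2>0$ such that
\begin{equation}\label{inequality}
-\nabla_vK(\sigma)\ \geq\ \lambda_2\big(K(v,e_1)-K(\sigma)\big)+\lambda_1\big(K(v,e_2)-K(\sigma)\big).
\end{equation}
\end{Lem}

\begin{proof}
Choose an orthonormal basis of $\sigma$ with $\langle S_ve_1,e_2\rangle=0$, and put $\lambda_i=\langle S_ve_i,e_i\rangle\geq0$. By \eqref{gauss} we have $\lambda_1\lambda_2=-K(\sigma)>0$, so both numbers are positive.

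Extend $e_1,e_2$ to parallel fields along $c=c_v$, and let $s_{ij}(t)=\langle S_{\dot c(t)}e_i(t),e_j(t)\rangle$. By \eqref{riccati},
$$
s_{ii}'(0)=\|S_ve_i\|^2+K(v,e_i)\geq\lambda_i^2+K(v,e_i).
$$
By \eqref{gauss}, $-K(\sigma_t)=s_{11}s_{22}-s_{12}^2$ for all $t$. As $s_{12}(0)=0$, we get
\begin{align*}
-\nabla_vK(\sigma)&=\lambda_2\,s_{11}'(0)+\lambda_1\,s_{22}'(0)\\
&\geq\lambda_2K(v,e_1)+\lambda_1K(v,e_2)+(\lambda_1+\lambda_2)\lambda_1\lambda_2 .
\end{align*}
Substituting $\lambda_1\lambda_2=-K(\sigma)$ gives \eqref{inequality}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pointwise}]
Let $E\subset T_xN$ be a subspace of dimension $3$. Let $\sigma$ be any plane of least curvature among the planes of $E$, and let $v\in E$ be a unit normal to $\sigma$. Both terms on the right of \eqref{inequality} are then nonnegative, so $\nabla_vK(\sigma)\leq0$. The same reasoning applies to $-v$. By \eqref{odd} we conclude that
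\begin{equation}\label{zero}
\nabla_vK(\sigma)=0,
\end{equation}
and \eqref{inequality} now forces $K(v,e_1)=K(v,e_2)=K(\sigma)$.

Every element of $\Lambda^2E$ is decomposable, so $K-K(\sigma)$ is the restriction to the unit sphere of a positive semidefinite quadratic form on $\Lambda^2E$. This form vanishes on the basis $e_1\wedge e_2$, $v\wedge e_1$, $v\wedge e_2$, hence it is zero. Thus all planes of $E$ have the same curvature.

Two planes of $T_xN$ that share a line lie in such a subspace $E$, and for any two planes there is a third which shares a line with each. Therefore all planes of $T_xN$ have the same curvature $\kappa(x)$, a smooth function of $x$. Now let $v$ be any unit vector and $\sigma$ any plane in $v^\perp$. Then $\sigma$ has least curvature in $\sigma\oplus\mathbb Rv$, so \eqref{zero} applies and reads $d\kappa(v)=0$. Hence $\kappa$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
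The horosphere $H$ is flat by Proposition~\ref{flat}, so \eqref{gauss} holds on all of $T^1\tilde M$ by Proposition~\ref{one-all}. By Theorem~\ref{pointwise}, $\tilde M$ has constant negative curvature. After rescaling, $M$ is a real hyperbolic manifold.
\end{proof}

\begin{Rem}
Compactness entered the argument only through Proposition~\ref{one-all}. As pointed out in \cite{BCH1}, Heintze groups show that it is needed there. For $a_i>0$, the metric $dt^2+\sum_i e^{-2a_it}dy_i^2$ is negatively curved and its horospheres $\{t=\mathrm{const}\}$ are flat, yet its curvature is constant only when the $a_i$ are equal. Theorem~\ref{pointwise} shows that there is no such example in which {\it all} horospheres are flat.
\end{Rem}

\end{document}
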